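\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bfx}{{\boldsymbol{x}}}
\newcommand{\bfo}{{\boldsymbol{\omega}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of spectral universality for Maass $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
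\maketitle

\noindent{\bf Abstract.}
We give a short proof of the theorem of Cherubini and Perelli that the
Hecke--Maass $L$-functions of the modular group are universal, in the eigenvalue
aspect, on every disc $|s-3/4|\leq r<1/4$. The proof rests on Bessel's
inequality, a count of points in a plane lattice and Runge's theorem. It needs
no trace formula, no spectral large sieve and no prime number theorem.

\section{Introduction}\label{section1}

Fix $0<r<1/4$, let $\K$ be the disc $|s-3/4|\leq r$, and write
$\|g\|=\max_{s\in\K}|g(s)|$. Voronin~\cite{Vor} discovered that the vertical
translates of the Riemann zeta function approximate every function $f$ which is
holomorphic and zero-free on $\K$, and do so with positive frequency: for each
$\ep>0$, the set of $t>0$ with
\[
\|\zeta(\cdot+it)-f\|<\ep
\]
has positive lower density. The large literature that followed is surveyed
in~\cite{Mat}; the translates of a single Maass $L$-function were treated by
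Nagoshi~\cite{Nag}.

One may also replace the translates by a discrete family of $L$-functions.
Gonek~\cite{Gon} and Bagchi~\cite{Bag} did this for Dirichlet characters,
Mishou--Nagoshi~\cite{MN} for real characters, Kowalski~\cite{Kow} for
holomorphic cusp forms of growing prime level, and Cherubini--Perelli~\cite{CP}
for Maass forms of growing eigenvalue.

Our purpose is to give a simpler proof of the last result. Let $u_1,u_2,\dots$ be
an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{PSL}(2,\ZZ)$, each of
them even or odd. Denote by $1/4+r_j^2$, with $r_j>0$, the Laplace eigenvalue of
$u_j$, and by $L(s,u_j)$ its $L$-function.

\begin{theorem}[Cherubini--Perelli]\label{theorem}
Let $f$ be holomorphic and non-vanishing on $\K$, and real and positive on
$\K\cap\RR$. Then for every $\ep>0$
\[
\liminf_{R\to\infty}\frac1{R^2}\,
\#\Big\{j:\ r_j\leq R,\ \max_{s\in\K}|L(s,u_j)-f(s)|<\ep\Big\}>0 .
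\]
\end{theorem}

\noindent
We shall see that this holds even if only the odd forms are counted.

\begin{remark}\label{rmk-1.1}
The proof in~\cite{CP} imports the spectral large sieve of
Deshouillers--Iwaniec~\cite{DI}, Iwaniec's bound for sums of squares of Hecke
eigenvalues~\cite{Iw92}, Luo's theorem on symmetric square $L$-functions at
$1$~\cite{Luo}, Sarnak's equidistribution theorem~\cite{Sar}, the Weyl law, and
the density lemma of Bagchi and Kowalski~\cite{Bag,Kow}. We use none of these.
Two observations take their place.

(i) To show that a set of forms has $\gg R^2$ elements, it is enough to show that
it has mass $\gg1$ for \emph{some} probability measure whose atoms are
$O(R^{-2})$. We average the spectral measures of about $R^2$ disjoint bump
functions. The bound on the atoms is then Bessel's inequality, so there are no
harmonic weights to remove. The mean values of the Hecke eigenvalues are read off
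from the definition of the Hecke operators.

(ii) An Euler product close to $f$ can be written down by a contour integral.
The only information about primes that this requires is that $\zeta(z)$ has a
simple pole at $1$ and no zero in the disc $|z-1|<1/2$. \qed
\end{remark}

\begin{remark}\label{rmk-1.2}
Several ideas below are borrowed. The general plan, in which smoothed Dirichlet
polynomials are compared with a random Euler product, is Bagchi's, as streamlined
by Kowalski~\cite{Kow}. The measures $\mu_p$ and their identification through
moments come from Sarnak~\cite{Sar} and Serre~\cite{Ser}. It is classical to avoid
the continuous spectrum by using odd functions, and to produce eigenvalues from
test functions with disjoint supports. Our matrix count is a crude, averaged form
of the one in Iwaniec--Sarnak~\cite{IS}. In Section~\ref{section-3.2} we reflect a
contour integral by the functional equation, as in Ramachandra~\cite{Ram}, and then
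bound a mean value in terms of itself, which is also an old device; compare
Heath-Brown~\cite{HB}.

Density lemmas are usually proved by duality, using functions of exponential type
and the prime number theorem; see Pa\'nkowski~\cite{Pan} for a recent version.
Constructive arguments were given by Good~\cite{Goo} and, near the line
$\Re s=1$, by Andersson~\cite{And}, who also starts from the inverse Laplace
transform of a rational approximation. We do not know an earlier source for the
residue computation in Section~\ref{section-3.3}. \qed
\end{remark}

Section~\ref{section2} reduces the theorem to four propositions, which are proved
in Section~\ref{section3}.

\section{Outline of the proof}\label{section2}

Throughout, $f$ is as in Theorem~\ref{theorem}. We fix $\rho$ with $r<\rho<1/4$ and put
\[
\Cc=\{s:|s-3/4|=\rho\},\qquad \si_0=3/4-\rho,\qquad \eta=2\si_0-1\in(0,1/2).
\]
We also fix a smooth function $V:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and
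to $0$ on $[1,\infty)$. Implied constants depend at most on $r$, $\rho$ and $V$,
unless a subscript says otherwise. The letter $p$ denotes a prime, and $\tau(n)$ is
the number of divisors of $n$.

\subsection{Odd Hecke--Maass forms and their $L$-functions}

For a real sequence $\bfx=(x_p)$, define a multiplicative function
$n\mapsto\lambda(n,\bfx)$ by
\[
\sum_{k\geq0}\lambda(p^k,\bfx)z^k=(1-x_pz+z^2)^{-1}.
\]
Thus $\lambda(p^k,\bfx)$ is a monic polynomial of degree $k$ in $x_p$, equal to
$\sin((k+1)\theta)/\sin\theta$ when $x_p=2\cos\theta$, and we have the Hecke relation
\begin{equation}\label{hecke}
\lambda(m,\bfx)\lambda(n,\bfx)=\sum_{d\mid(m,n)}\lambda(mn/d^2,\bfx).
\end{equation}
We write
\[
D_X(s,\bfx)=\sum_{n\geq1}\frac{\lambda(n,\bfx)}{n^s}V\Big(\frac nX\Big),
\qquad
L_X(s,\bfx)=\prod_{p\leq X}\Big(1-\frac{x_p}{p^s}+\frac1{p^{2s}}\Big)^{-1}.
\]
The product is used only when all $x_p$ lie in $[-2,2]$; it is then holomorphic and
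zero-free for $\Re s>0$.

An integer matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
with $\det\gamma\neq0$ acts on the upper half-plane by the hyperbolic isometry
\[
\gamma z=\frac{az^*+b}{cz^*+d},\qquad
z^*=z\ \text{ if }\det\gamma>0,\qquad z^*=\bar z\ \text{ if }\det\gamma<0 .
\]
The set $\F=\{z=x+iy:\ 0<x<1/2,\ y>0,\ |z|>1\}$ is a fundamental domain for
$\mathrm{PGL}(2,\ZZ)$. A function $u$ is \emph{odd} if $u(\gamma z)=\det(\gamma)u(z)$
for all $\gamma$ in this group. We identify odd functions with their restrictions to
$\F$, and work in $L^2(\F)$ with the measure $y^{-2}\dd x\dd y$.

From now on $j$ runs over the indices of the odd forms only, and these are rescaled
to have norm $1$ in $L^2(\F)$. All we need about them is contained in the following
textbook facts; see \cite[Chapter~3]{Gol}, \cite[Chapters~4, 7, 8]{Iw02} and
\cite[Chapter~5]{IK}.

\begin{itemize}
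\item[(A)] The odd $u_j$ form an orthonormal basis of $L^2(\F)$, because the
constants and the Eisenstein series are even. We have $\Delta u_j=(1/4+r_j^2)u_j$,
where $\Delta=-y^2(\partial_x^2+\partial_y^2)$, and $r_j\to\infty$.

\item[(B)] The Hecke operators
\[
T_nu(z)=\frac1{\sqrt n}\sum_{ad=n}\ \sum_{0\leq b<d}u\Big(\frac{az+b}d\Big)
\]
are bounded on this space, and $T_nu_j=\lambda_j(n)u_j$ with $\lambda_j(n)$ real.
Moreover $\lambda_j(n)=\lambda(n,\bfx_j)$, where $\bfx_j=(\lambda_j(p))_p$.

\item[(C)] The series $L(s,u_j)=\sum_n\lambda_j(n)n^{-s}$ converges absolutely for
$\Re s>1$ and continues to an entire function of polynomial growth in vertical
strips. The function
\[
\pi^{-s}\,\Gamma\Big(\frac{s+1+ir_j}2\Big)\Gamma\Big(\frac{s+1-ir_j}2\Big)L(s,u_j)
\]
changes sign under $s\mapsto1-s$. By convexity, $L(\si_0+it,u_j)\ll_j1+|t|$.
\end{itemize}

\subsection{A measure on the spectrum}

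Put $h(n)=n^{-1/2}$ if $n$ is a square, and $h(n)=0$ otherwise.

\begin{proposition}\label{prop-2.1}
For each integer $M\geq1$ there is a probability measure $\PP_M$ on the indices
$j$, with expectation $\EE_M$, such that
\begin{align}
\PP_M(\{j\})&\leq M^{-2} &&\text{for every } j,\label{atoms}\\
\EE_M\,r_j^2&\ll M^2,\label{energy}\\
\sum_{n\leq X}\sqrt n\,\big|\EE_M\lambda_j(n)\big|&\ll X+X^2/M^2
&&\text{for every } X\geq1,\label{count}\\
\lim_{M\to\infty}\EE_M\lambda_j(n)&=h(n) &&\text{for every } n\geq1.\label{limit}
\end{align}
\end{proposition}

\subsection{Average bounds}

From \eqref{count} and the functional equation we deduce that $L(s,u_j)$ is usually
close to a Dirichlet polynomial whose length does not depend on $M$.

\begin{proposition}\label{prop-2.2}
Uniformly for $A,X,M\geq1$ we have
\[
\EE_M\Big(\mathbf 1_{r_j\leq AM}\,\big\|L(\cdot,u_j)-D_X(\cdot,\bfx_j)\big\|\Big)
\ll A\,X^{-(\rho-r)} .
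\]
\end{proposition}

\subsection{Density}

The next statement does not involve Maass forms.

\begin{proposition}\label{prop-2.3}
For every $\ep>0$ there is a sequence $\bfo=(\omega_p)$ in $[-2,2]$ such that
$\|L_Y(\cdot,\bfo)-f\|<\ep$ for all sufficiently large $Y$.
\end{proposition}

\subsection{Equidistribution}

The limit \eqref{limit} determines the limiting distribution of $\bfx_j$. Together
with Proposition~\ref{prop-2.3} it gives a lower bound which is uniform in $X$.

\begin{proposition}\label{prop-2.4}
For every $\ep>0$ there is $\kappa>0$ such that, for all sufficiently large $X$,
\[
\liminf_{M\to\infty}\ \PP_M\big(\|D_X(\cdot,\bfx_j)-f\|<\ep\big)\geq\kappa .
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{theorem}}

Take $\kappa$ from Proposition~\ref{prop-2.4}, applied with $\ep/2$. By
\eqref{energy} and Markov's inequality we can fix $A\geq1$ such that
$\PP_M(r_j>AM)\leq\kappa/4$ for all $M$. By Propositions~\ref{prop-2.2}
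and~\ref{prop-2.4} we can then fix $X$ such that, for all large $M$,
\[
\PP_M\Big(r_j\leq AM,\ \|L(\cdot,u_j)-D_X(\cdot,\bfx_j)\|\geq\frac\ep2\Big)\leq\frac\kappa4,
\qquad
\PP_M\Big(\|D_X(\cdot,\bfx_j)-f\|<\frac\ep2\Big)\geq\frac{3\kappa}4 .
\]
Hence the set of $j$ with $r_j\leq AM$ and $\|L(\cdot,u_j)-f\|<\ep$ has measure at
least $\kappa/4$. By \eqref{atoms} it has at least $\kappa M^2/4$ elements. Taking
$M=\lfloor R/A\rfloor$, we see that the lower limit in the theorem is at least
$\kappa/(4A^2)$. \qed

\section{Proof of the propositions}\label{section3}

\subsection{Proof of Proposition~\ref{prop-2.1}}\label{section-3.1}

Cut the square $Q=(0,\frac12)\times(1,\frac32)\subset\F$ into $M^2$ squares $Q_k$ of
side $1/(2M)$, with centres $z_k$. Choose once and for all a real smooth function
$\psi\neq0$ with compact support in $(-\frac14,\frac14)^2$. Let
$\phi_k(z)=\nu_k\psi(M(z-z_k))$, where $\nu_k\asymp M$ is chosen so that $\phi_k$ has
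norm $1$ in $L^2(\F)$. As $\phi_k$ is supported inside $Q_k$, these functions are
orthonormal. Define
\[
\PP_M(\{j\})=\frac1{M^2}\sum_k|\langle\phi_k,u_j\rangle|^2 .
\]
The total mass is $1$ by (A) and Parseval's identity, and \eqref{atoms} is Bessel's
inequality for the system $(\phi_k)$. Parseval's identity also gives
\[
\sum_j\Big(\frac14+r_j^2\Big)|\langle\phi_k,u_j\rangle|^2
=\langle\Delta\phi_k,\phi_k\rangle=\iint|\nabla\phi_k|^2\dd x\dd y\ll M^2,
\]
which proves \eqref{energy}.

In the same way, $\EE_M\lambda_j(n)=M^{-2}\sum_k\langle T_n\phi_k,\phi_k\rangle$.
Here $T_n$ acts on the odd extension of $\phi_k$, which is
$\sum_{\gamma\in\mathrm{PGL}(2,\ZZ)}\det(\gamma)\phi_k(\gamma z)$. Every integer
matrix of determinant $\pm n$ is in exactly one way the product of an element of
$\mathrm{GL}(2,\ZZ)$ and one of the matrices
$\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ in (B). Therefore
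\begin{equation}\label{geometric}
\sqrt n\,\EE_M\lambda_j(n)=\sum_{|\det\gamma|=n}\frac{\sgn(\det\gamma)}{M^2}\sum_kI_k(\gamma),
\qquad
I_k(\gamma)=\iint_{Q_k}\phi_k(\gamma z)\phi_k(z)\frac{\dd x\dd y}{y^2},
\end{equation}
where $\gamma$ runs over integer matrices up to sign. By the Cauchy--Schwarz
inequality, $|I_k(\gamma)|\leq1$. Every point of $Q_k$ is within hyperbolic distance
$1/(2M)$ of $z_k$, so $I_k(\gamma)=0$ unless
\begin{equation}\label{return}
\dist(\gamma z_k,z_k)\leq1/M .
\end{equation}

Fix $k$, and let $\gamma$ satisfy \eqref{return} and $1\leq|\det\gamma|\leq X$. Then
$\Im\gamma z_k\gg1$ and $|\gamma z_k-z_k|\ll1/M$. Since
$\Im\gamma z=|\det\gamma|\,\Im z/|cz^*+d|^2$, we get
\begin{equation}\label{lattice}
|cz_k^*+d|\ll\sqrt X,\qquad \big|(az_k^*+b)-z_k(cz_k^*+d)\big|\ll\sqrt X/M .
\end{equation}
Distinct points of the lattice $\ZZ z_k^*+\ZZ$ are at distance at least $1$. So there
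are $O(X)$ choices of $(c,d)$ and, for each of them, $O(1+X/M^2)$ choices of $(a,b)$.
In view of \eqref{geometric}, this proves \eqref{count}.

Finally, fix $n$. By \eqref{lattice}, the matrices contributing to \eqref{geometric}
have entries $O(\sqrt n)$, so they lie in a finite set independent of $M$. A scalar
matrix occurs exactly when $n$ is a square, and it contributes $1$. If $\gamma$ is not
scalar, the squares $Q_k$ for which \eqref{return} holds are contained in
$\{z\in Q:\dist(\gamma z,z)\leq2/M\}$. As $M\to\infty$ these sets decrease to the set
of fixed points of $\gamma$ in $Q$, which lies on a geodesic and so has area zero.
Hence \eqref{return} holds for $o(M^2)$ values of $k$, and $\gamma$ contributes
$o(1)$. This proves \eqref{limit}. \qed

\subsection{Proof of Proposition~\ref{prop-2.2}}\label{section-3.2}

Let $\EE$ be the expectation for any distribution of $\bfx$ under which each $x_p$ is
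bounded. Applying \eqref{hecke} and putting $l=mn/d^2$, we have for $1\leq N\leq\infty$
\begin{equation}\label{square}
\sum_{m,n\leq N}\frac{|\EE\,\lambda(m,\bfx)\lambda(n,\bfx)|}{(mn)^{\si_0}}
\leq\zeta(2\si_0)\sum_{l\leq N^2}\frac{\tau(l)\,|\EE\,\lambda(l,\bfx)|}{l^{\si_0}} .
\end{equation}
Take $\bfx=\bfx_j$ and $\EE=\EE_M$. Since
$\tau(l)l^{-\si_0}\ll\sqrt l\cdot l^{-1-\eta/4}$, the bound \eqref{count}, applied on
dyadic intervals, shows that the right-hand side is $O(1+N^2/M^2)$. The left-hand side
majorizes the mean square of $D_N$ on the line $\Re s=\si_0$. Hence, uniformly in
$t\in\RR$ and $N\geq1$,
\begin{equation}\label{poly}
\EE_M|D_N(\si_0+it,\bfx_j)|\ll1+N/M .
\end{equation}

The Mellin transform $\widetilde V(w)$ of $V$ is holomorphic apart from a simple pole
of residue $1$ at $w=0$, and it decays faster than any power of $|w|$ in vertical
strips. Mellin inversion and a shift of the contour give, for any $s$ and any $\alpha>0$,
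\begin{equation}\label{mellin}
L(s,u_j)=D_N(s,\bfx_j)-\frac1{2\pi i}\int_{\Re w=-\alpha}L(s+w,u_j)\widetilde V(w)N^w\dd w .
\end{equation}
We use this identity twice, first to bound $L$ and then to approximate it.

Put $R=AM$ and
\[
S(t)=\EE_M\big(\mathbf 1_{r_j\leq R}\,|L(\si_0+it,u_j)|\big),\qquad
B=\sup_{t\in\RR}\frac{S(t)}{1+|t|}.
\]
Only finitely many forms are involved, so $B<\infty$ by (C). As the $\lambda_j(n)$ are
real, the functional equation and Stirling's formula give
\[
|L(1-\si_0+it,u_j)|\ll(R+|t|)^{\eta}\,|L(\si_0+it,u_j)|\qquad(r_j\leq R).
\]
Take $s=\si_0+it$ and $\alpha=\eta$ in \eqref{mellin}, so that $\Re(s+w)=1-\si_0$.
Using \eqref{poly}, we get
\[
S(t)\ll1+\frac NM+N^{-\eta}\int_\RR\frac{(R+|t+v|)^\eta\,S(t+v)}{(1+|v|)^3}\dd v .
\]
Now $R+|t+v|\leq(R+|t|)(1+|v|)$ and $S(t+v)\leq B(1+|t|)(1+|v|)$. So there is a
constant $C\geq1$, depending only on $\rho$ and $V$, such that for all $t$ and all $N\geq1$
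\[
S(t)\leq C\Big(1+\frac NM\Big)+C\Big(\frac{R+|t|}N\Big)^\eta(1+|t|)\,B .
\]
Choose $N=(2C)^{1/\eta}(R+|t|)$, divide by $1+|t|$ and take the supremum over $t$.
This gives $B\leq O(A)+B/2$, whence $B\ll A$.

Next, for $s\in\K$ take $N=X$ and $\alpha=\Re s-\si_0\geq\rho-r$ in \eqref{mellin}.
We obtain
\[
\|L(\cdot,u_j)-D_X(\cdot,\bfx_j)\|\ll X^{-(\rho-r)}\int_\RR\frac{|L(\si_0+it,u_j)|}{(1+|t|)^3}\dd t .
\]
The proposition follows on averaging over $r_j\leq R$, since $S(t)\ll A(1+|t|)$. \qed

\subsection{Proof of Proposition~\ref{prop-2.3}}\label{section-3.3}

The function $\zeta(z)$ has no zero in the disc $|z-1|<1/2$. Indeed, there
\[
\frac{(z-1)\zeta(z)}z=1-(z-1)\int_1^\infty\frac{v-\lfloor v\rfloor}{v^{z+1}}\dd v ,
\]
and the last term has modulus at most $|z-1|/\Re z<1$. The series
\[
G(z)=\sum_p\frac{\log p}{p^z}\qquad(\Re z>1)
\]
differs from $-\zeta'(z)/\zeta(z)$ by a function holomorphic for $\Re z>1/2$. So $G$
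continues holomorphically to that disc, apart from a simple pole of residue $1$ at $z=1$.

Take the branch of $\log f$ which is real on $\K\cap\RR$, and put
\[
g(s)=\log f(s)+\sum_p\log(1+p^{-2s}).
\]
Then $g$ is holomorphic near $\K$, and $g(\bar s)=\overline{g(s)}$. Fix a real $\beta$
with $\si_0<\beta<3/4-r$, and let $\delta>0$ be small. Runge's theorem
\cite[Theorem~13.6]{Rud} says that a function holomorphic near a compact set is a
uniform limit on that set of rational functions whose poles lie among prescribed
points, one in each component of the complement in the Riemann sphere. The complement
of $\K\cup\Cc$ has two components, containing $\beta$ and $\infty$ respectively. Hence
there is a rational function $q$, with no finite pole other than $\beta$, such that
\[
|q-g|<\delta\ \text{ on }\K,\qquad |q|<\delta\ \text{ on }\Cc .
\]
Define
\begin{equation}\label{coefficients}
a_p=\frac{\log p}p\cdot\frac1{2\pi i}\oint_{\Cc}q(w)\,p^w\dd w .
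\end{equation}
Then $a_p\ll\delta\,p^{\rho-1/4}\log p\ll\delta$, uniformly in $p$.

In \eqref{coefficients} we may shrink $\Cc$ to a small circle $\Cc'$ around $\beta$,
lying in the half-plane $\Re w<3/4-r$. This shows that $\sum_pa_pp^{-s}$ converges
absolutely and uniformly for $s\in\K$, and that
\[
\sum_p\frac{a_p}{p^s}=\frac1{2\pi i}\oint_{\Cc'}q(w)\,G(1+s-w)\dd w .
\]
Now expand $\Cc'$ back to $\Cc$. On and inside $\Cc$ we have $|s-w|\leq r+\rho<1/2$, so
the only pole that we cross is $w=s$, with residue $-q(s)$. Moreover $G(1+s-w)\ll1$
for $s\in\K$ and $w\in\Cc$. Therefore
\begin{equation}\label{residue}
\sum_p\frac{a_p}{p^s}=q(s)+\frac1{2\pi i}\oint_{\Cc}q(w)\,G(1+s-w)\dd w=g(s)+O(\delta)
\qquad(s\in\K).
\end{equation}

Replacing $s$ by $\bar s$ and conjugating, we see that the estimate \eqref{residue}
also holds with $\overline{a_p}$ in place of $a_p$, hence with $\omega_p=\Re a_p$.
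If $\delta$ is small enough, then $|\omega_p|\leq2$ for all $p$, and on $\K$
\[
1-\frac{\omega_p}{p^s}+\frac1{p^{2s}}
=(1+p^{-2s})\Big(1-\frac{\omega_pp^{-s}}{1+p^{-2s}}\Big)
=(1+p^{-2s})\exp\Big(-\frac{\omega_p}{p^s}+O\Big(\frac\delta{p^{2\si_0}}\Big)\Big).
\]
Multiplying over $p\leq Y$, we find that $L_Y(s,\bfo)=f(s)e^{O(\delta)}$ on $\K$ for
all large $Y$. It remains to take $\delta$ small in terms of $\ep$ and $\|f\|$. \qed

\subsection{Proof of Proposition~\ref{prop-2.4}}\label{section-3.4}

Let $\mu_p$ be the image, under $\theta\mapsto2\cos\theta$, of the measure on $[0,\pi]$
with density
\[
\frac2\pi\sin\theta\sum_{k\geq0}\frac{\sin((2k+1)\theta)}{p^k}
=\frac2\pi\,\frac{(1+1/p)\sin^2\theta}{|1-e^{2i\theta}/p|^2}.
\]
The left-hand side and the orthogonality of the sines show that
$\int\lambda(p^k,\bfx)\dd\mu_p(x_p)=h(p^k)$ for all $k\geq0$. The right-hand side then
shows that $\mu_p$ is a probability measure with support $[-2,2]$. Let
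$\mu=\prod_p\mu_p$, with expectation $\EE_\mu$. By multiplicativity,
$\EE_\mu\lambda(n,\bfx)=h(n)$ for all $n$.

Every monomial in the $x_p$ is a finite linear combination of the $\lambda(n,\bfx)$.
So by \eqref{limit}, for fixed $X$, all joint moments of $(\lambda_j(p))_{p\leq X}$
under $\PP_M$ tend to those of $\prod_{p\leq X}\mu_p$. Convergence of all moments to
those of a compactly supported measure implies weak convergence, and then the lower
limit of the masses of an open set is at least its mass for the limit measure
\cite[\S\S29--30]{Bil}. Since $D_X$ is a polynomial in the $x_p$ with $p\leq X$, we get
\begin{equation}\label{transfer}
\liminf_{M\to\infty}\PP_M\big(\|D_X(\cdot,\bfx_j)-f\|<\ep\big)\geq\mu\big(\|D_X-f\|<\ep\big).
\end{equation}
Here and below we drop $\bfx$ from the notation. We must bound the right-hand side
from below, uniformly for large $X$.

By \eqref{square} with $\EE=\EE_\mu$ and $N=\infty$, and because
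$\sum_l\tau(l)h(l)l^{-\si_0}<\infty$, the quantity
\[
e(Y)=\bigg(\sum_{m,n>Y}\frac{|\EE_\mu\lambda(m)\lambda(n)|}{(mn)^{\si_0}}\bigg)^{1/2}
\]
tends to $0$ as $Y\to\infty$. Consider a series $H(s)=\sum_{n>Y}b_n\lambda(n)n^{-s}$,
where the $b_n$ are constants with $|b_n|\leq1$, supported on the integers with no
prime factor larger than $X$. As $|\lambda(n)|\leq\tau(n)$ on the support of $\mu$, the
series converges absolutely and uniformly in $\bfx$ and in $\Re s\geq\si_0$. Expanding
the square gives $\EE_\mu|H(s)|^2\leq e(Y)^2$ for $s\in\Cc$, so $\EE_\mu\|H\|\ll e(Y)$ by
Cauchy's formula. For $X>Y$ the function $L_X/L_Y-1$ is such a series, and so is
$D_X-L_X$ with $X/2$ in place of $Y$. Thus
\begin{equation}\label{tails}
\EE_\mu\|L_X/L_Y-1\|\ll e(Y),\qquad \EE_\mu\|D_X-L_X\|\ll e(X/2).
\end{equation}

The events
\[
\A=\Big\{\|L_Y-f\|<\frac\ep3\Big\},\qquad
\B=\Big\{\|L_X/L_Y-1\|<\frac\ep{3(\|f\|+\ep)}\Big\}
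\]
involve disjoint sets of primes, so they are independent. On $\A\cap\B$ we have
$\|L_X-f\|<2\ep/3$. By Proposition~\ref{prop-2.3} and the first bound in \eqref{tails},
we can fix $Y$ so large that $\A$ is non-empty and $\mu(\B)\geq1/2$ for every $X>Y$.
The event $\A$ is given by a non-empty open subset of $\prod_{p\leq Y}[-2,2]$, so
$\kappa=\mu(\A)/4$ is positive, and it does not depend on $X$. By the second bound in
\eqref{tails}, $\mu(\|D_X-L_X\|\geq\ep/3)\leq\kappa$ for all large $X$. For these $X$,
\[
\mu\big(\|D_X-f\|<\ep\big)\geq\mu(\A)\mu(\B)-\kappa\geq\kappa ,
\]
and \eqref{transfer} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{And} J. Andersson, \emph{Voronin universality on the abscissa of absolute
convergence}, arXiv:2008.04268.

\bibitem{Bag} B. Bagchi, \emph{The statistical behaviour and universality properties
of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian
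Statistical Institute, Calcutta, 1981.

\bibitem{Bil} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{CP} G. Cherubini and A. Perelli, \emph{A spectral universality theorem for
Maass $L$-functions}, arXiv:1811.02498.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier
coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem{Gol} D. Goldfeld, \emph{Automorphic Forms and $L$-Functions for the Group
$\mathrm{GL}(n,\RR)$}, Cambridge Univ. Press, 2006.

\bibitem{Gon} S. M. Gonek, \emph{Analytic properties of zeta and $L$-functions}, Ph.D.
thesis, University of Michigan, 1979.

\bibitem{Goo} A. Good, \emph{On the distribution of the values of Riemann's
zeta-function}, Acta Arith. \textbf{38} (1981), 347--388.

\bibitem{HB} D. R. Heath-Brown, \emph{Fractional moments of the Riemann zeta-function},
J. London Math. Soc. (2) \textbf{24} (1981), 65--78.

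\bibitem{Iw92} H. Iwaniec, \emph{The spectral growth of automorphic $L$-functions},
J. Reine Angew. Math. \textbf{428} (1992), 139--159.

\bibitem{Iw02} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed.,
Amer. Math. Soc., 2002.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math.
Soc., 2004.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of
arithmetic surfaces}, Ann. of Math. (2) \textbf{141} (1995), 301--320.

\bibitem{Kow} E. Kowalski, \emph{Bagchi's theorem for families of automorphic forms},
arXiv:1702.05610.

\bibitem{Luo} W. Luo, \emph{Values of symmetric square $L$-functions at $1$}, J. Reine
Angew. Math. \textbf{506} (1999), 215--235.

\bibitem{Mat} K. Matsumoto, \emph{A survey on the theory of universality for zeta and
$L$-functions}, in: Number Theory: Plowing and Starring Through High Wave Forms, World
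Scientific, 2015, 95--144.

\bibitem{MN} H. Mishou and H. Nagoshi, \emph{Functional distribution of $L(s,\chi_d)$
with real characters and denseness of quadratic class numbers}, Trans. Amer. Math. Soc.
\textbf{358} (2006), 4343--4366.

\bibitem{Nag} H. Nagoshi, \emph{The universality of $L$-functions attached to Maass
forms}, Adv. Stud. Pure Math. \textbf{49} (2007), 289--306.

\bibitem{Pan} {\L}. Pa\'nkowski, \emph{A qualitative criterion for joint universality
in the Selberg class}, arXiv:2612.22186.

\bibitem{Ram} K. Ramachandra, \emph{A simple proof of the mean fourth power estimate
for $\zeta(\frac12+it)$ and $L(\frac12+it,\chi)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci.
(4) \textbf{1} (1974), 81--97.

\bibitem{Rud} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Sar} P. Sarnak, \emph{Statistical properties of eigenvalues of the Hecke
operators}, in: Analytic Number Theory and Diophantine Problems, Progr. Math.
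\textbf{70}, Birkh\"auser, 1987, 321--331.

\bibitem{Ser} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de
l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997), 75--102.

\bibitem{Vor} S. M. Voronin, \emph{Theorem on the ``universality'' of the Riemann
zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 475--486.

\end{thebibliography}

\end{document}
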